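\documentstyle[aps,preprint]{revtex}
\tightenlines

\def \be {\begin{equation}}
\def \eq {\end{equation}}

\begin{document}
\title{Casimir effect of free fields and the Entropy bound at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a gas of free conformal fields of arbitrary spins, in the Einstein universe of any dimension $D\ge4$, obeys Verlinde's generalization of Cardy's formula as an entropy bound. The answer depends on one number, linear in the field content. If it is positive the bound holds exactly above a single threshold temperature; otherwise the bound fails at every temperature. In four dimensions we show that the free limit of every supersymmetric gauge theory with semisimple gauge group and vanishing one-loop beta functions violates the bound, and we list the theories which are rescued by an ${\cal N}=1,2$ or $4$ supergravity multiplet. The ${\cal N}=8$ multiplet is exactly marginal and never obeys the bound.
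\end{abstract}

\newpage

\section{Introduction}

Verlinde \cite{verlinde} noticed that a conformal field theory (CFT) on a sphere $S^{D-1}$ of radius $R$, when described by an anti-de Sitter black hole \cite{witten}, saturates
\be
S\le{2\pi R\over D-1}\sqrt{E_c(2E-E_c)}\;,\qquad E_c\equiv DE-(D-1)TS\;. \label{cardy}
\eq
Here $E$ is measured from the vacuum and $E_c$ is the Casimir, or sub-extensive, energy. We say that the bound holds at temperature $T$ if the square root is real and Eq. (\ref{cardy}) is true. It then implies the Bekenstein bound in the form $S\le2\pi ER/(D-1)$.

Kutasov and Larsen \cite{kutasov} showed that equality fails for free fields. In $D=4$, with $\delta=1/(2\pi RT)$, the free energy behaves at high $T$ as
\be
-FR={A\over720}\delta^{-4}+{B\over24}\delta^{-2}+\cdots\;,
\eq
and to this order the bound requires
\be
\gamma\equiv-A-{5\over2}B\ge0\;. \label{gamma}
\eq
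This is violated by ${\cal N}=4$ super-Yang-Mills (SYM) theory. Lin \cite{lin} calculated $A$ and $B$ for gravitons and gravitinos. He found that they can restore Eq. (\ref{gamma}) for SYM if the gauge group is small enough, and pointed out that the expansion does not control lower temperatures.

Later work at finite temperature has mostly concerned the linear bound on $S/E$ and the role of the zero-point energy \cite{klemm,brevik,dowker,gibbons,myers}. In particular, Klemm, Petkou and Siopsis \cite{klemm} related $E_c\ge0$ to the monotonicity of $F/T^D$. More recently $B$ has been understood as a coefficient in the thermal effective action \cite{benjamin}, and a sign for it has been conjectured \cite{allameh}; this is again information about high $T$. To our knowledge the range of validity of Eq. (\ref{cardy}) itself has not been determined. It has not been excluded that a theory failing Eq. (\ref{gamma}) obeys the bound in an intermediate window, or that a theory passing it has several such windows. The marginal case $\gamma=0$ is also undecided, and we will see that it occurs in supergravity.

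In this note we settle these questions for all spins and all $D\ge4$, and extend the constraint on the gauge group from SYM to arbitrary superconformal matter. Our setting is that of \cite{kutasov,lin}: the couplings are zero, the vacuum has zero energy, no projection on gauge singlets is made, and the graviton is the conformal field of helicity two whose primary is the linearized Weyl tensor.

\section{Casimir effect at finite temperature}

We set $R=1$, $n=D-1$, $x=\pi\delta=1/(2T)$ and $v=x^2$. A prime means $d/dv$. Since $F=-T\ln Z<0$, we have $E_c=E-n|F|$ and $S=2\pi\delta(E+|F|)$. In terms of $e=E/|F|$, Eq. (\ref{cardy}) reads
\be
n^2\delta^2(e+1)^2\le e^2-n^2\;. \label{quad}
\eq
This is impossible for $n\delta\ge1$, that is, at or below the Hawking-Page temperature $T_{HP}=n/2\pi$. From now on $0<x<\pi/n$. We parametrize this range by
\be
\delta={2\sqrt w\over D+(D-2)w}\;,\qquad 0<w<1\;,
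\eq
where $w^{-1/2}$ is the horizon radius of the black hole at the same temperature. The quadratic in Eq. (\ref{quad}) has a single positive root, $e=n(1+w)/(1-w)$. Define
\be
W=2^{n-1}x^n\ln Z\;,\qquad p=-{W'\over W}={e-n\over2v}={E_c\over2v|F|}\;.
\eq
Then the bound is equivalent to
\be
p\ge\kappa\equiv{n\,[D+(D-2)w]^2\over4\pi^2(1-w)}\;. \label{pk}
\eq
The function $\kappa$ is the value of $p$ for the black hole. It increases from $\kappa_0=nD^2/4\pi^2$ at $v=0$ to infinity at $T_{HP}$, and
\be
{\kappa'\over\kappa^2}={3D-4-(D-2)w\over n\,[D-(D-2)w]}\ge1-\theta\;,\qquad
\theta\equiv{(D-2)^2\over D(D-1)}\;. \label{riccati}
\eq

The unitary free conformal fields are classified \cite{siegel,dolan}. In odd $D$ there are only scalars and spinors. In even $D=2h$ there is a field for each spin $s=0,{1\over2},1,\ldots$, whose states of energy $\omega=s+h-1+m$, $m\ge0$, form the $SO(D)$ representation $(s+m,s,\ldots,s,\pm s)$. By Weyl's formula their number is
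\be
{2g_s\over(D-2)!}\prod_{j=0}^{h-2}\left[\omega^2-(s+j)^2\right]\;, \label{deg}
\eq
where $g_s$ counts polarizations. For $D=4$ this is $\omega^2$ for a real scalar, and $2(\omega^2-s^2)$ for a pair of helicities $\pm s$. We write the one-particle sum as
\be
\sum_{\rm states}e^{-\omega/T}={2g_s\over(2x)^n}\,\phi_s(v)\;,\qquad
\phi_s=\chi\,\psi_s\;,\qquad \chi=\left({x\over\sinh x}\right)^n\;.
\eq
In every dimension $\psi_0=\cosh x$ and $\psi_{1/2}=1$. For a gas with finitely many species, $W=\sum g_sW_s$ with
\be
W_s=\sum_{k=1}^\infty(\pm1)^{k+1}k^{-D}\phi_s(k^2v)\;, \label{ws}
\eq
where the lower sign is for fermions.

We have $\phi_s(0)=1$. The first two terms of Eq. (\ref{deg}) give
\be
\alpha_s\equiv-\phi_s'(0)={4\sum_{j=0}^{h-2}(s+j)^2\over(D-2)(D-3)}
={D-4\over6}+{s(2s+D-4)\over D-3}\;,
\eq
and the last expression is also valid for $s=0,{1\over2}$ in odd $D$. The derivatives $\phi_s'$ are bounded, as shown below, so $p$ is continuous at $v=0$. The sign of $p(0)-\kappa_0$ is that of
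\be
\Gamma=\sum_{\rm fields}g_s\left[\alpha_s\,\zeta_s(D-2)-\kappa_0\,\zeta_s(D)\right]\;. \label{Gamma}
\eq
Here $\zeta_s(z)=\zeta(z)$ for bosons and $\zeta_s(z)=(1-2^{1-z})\zeta(z)$ for fermions. The equation $\Gamma=0$ is the high temperature matching condition of \cite{kutasov}, and $\Gamma=2\pi^2\gamma/15$ in $D=4$.

To go beyond high temperature we prove two estimates in the next section. In odd $D\ge5$, every gas has $p<n/4<\kappa_0$ for all $v\ge0$. Thus $\Gamma<0$ and the bound never holds. In even $D\ge4$, every gas satisfies
\be
{W''\over W}>\theta p^2+\eta\,(p-\kappa_0)\;,\qquad
\eta=\left\{\begin{array}{ll}1/(6x)\;,&D=4\;,\\ 3\;,&D\ge6\;.\end{array}\right. \label{key}
\eq
Since $p'=p^2-W''/W$ and $\kappa\ge\kappa_0$, Eqs. (\ref{riccati}) and (\ref{key}) give
\be
(p-\kappa)'<\mu\,(p-\kappa)\;,\qquad\mu=(1-\theta)(p+\kappa)-\eta\;.
\eq
The function $\mu$ is integrable at $v=0$. Hence $(p-\kappa)\exp(-\int_0^v\mu)$ decreases strictly from its initial value $p(0)-\kappa_0$. If $\Gamma\le0$ it is negative for all $v>0$. If $\Gamma>0$ it starts positive and vanishes exactly once, because $p$ is finite at $T_{HP}$ while $\kappa$ diverges. This is our main result:

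\medskip
{\it For any nonempty finite collection of free conformal fields in $D\ge4$, the entropy bound of Eq. (\ref{cardy}) fails at every temperature if $\Gamma\le0$. If $\Gamma>0$, there is a temperature $T_*>(D-1)/2\pi R$ such that the bound holds if and only if $T\ge T_*$, with equality only at $T_*$.}
\medskip

In even $D$ the lower limit on $T_*$ is optimal. A boson of spin $s$ has $e\ge s/T$, so it obeys Eq. (\ref{quad}) at any given $T>T_{HP}$ once $s$ is large enough.

We can also see in which dimensions spin two is of any help. In $D=6$ the spin two field has $p(0)=91/2\pi^2$, just above $\kappa_0=90/2\pi^2$, while all lower spins are below $\kappa_0$. In even $D\ge8$, all $s\le2$ have $p(0)<\zeta(6)[(D-4)/6+16/5]<\kappa_0$. Therefore above four dimensions a gas with spins at most two violates the bound at all temperatures, unless $D=6$ and spin two is present.

\section{Casimir effect of graviton and other fields}

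We now prove the two estimates. After multiplication by $W$, Eq. (\ref{key}) becomes
\be
W''>\theta\,{W'^2\over W}-\eta\,(W'+\kappa_0W)\;. \label{convex}
\eq
By the Cauchy-Schwarz inequality, $(\sum W_i')^2/\sum W_i\le\sum W_i'^2/W_i$ for positive $W_i$. So Eq. (\ref{convex}) is preserved under sums and integrals with positive weights, and we may check it piece by piece.

Recall that $\Phi(v)$ is completely monotone if $(-1)^m\Phi^{(m)}\ge0$ for all $m\ge0$. Such functions are closed under products and satisfy $\Phi\Phi''\ge\Phi'^2$. One example is $\chi=\prod_{j\ge1}(1+v/\pi^2j^2)^{-n}$, for which $0\le-\chi'/\chi\le n/6$.

We claim that $\phi_s$ is completely monotone for every $s\ge{1\over2}$. For $s={1\over2}$ it equals $\chi$. For $s\ge1$, put $q=e^{-2x}$. The polynomial in Eq. (\ref{deg}) has degree $D-2$ and vanishes at $\omega=s,\ldots,s+h-2$. The one-particle sum is therefore $(1-q)^{-n}$ times a combination of $q^{s+h-1},\ldots,q^{s+2h-2}$, which means
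\be
\psi_s=\sum_{j=0}^{h-1}c_j\,e^{-u_jx}\;,\qquad u_j=2s-1+2j>0\;.
\eq
The same polynomial is even in $\omega$, so the polar part of the one-particle sum at $x=0$ is odd in $x$. Multiplying by $\sinh^nx$, we see that $\psi_s$ has no terms $x,x^3,\ldots,x^{n-2}$. Thus $\sum_jc_ju_j^{2i+1}=0$ for $0\le i\le h-2$, and
$c_ju_j\propto\prod_{i\ne j}(u_j^2-u_i^2)^{-1}$. In other words, $\psi_s$ is proportional to the divided difference, in the variable $u^2$ and at the points $u_j^2$, of
\be
{e^{-ux}\over u}=\int_0^\infty{d\tau\over\sqrt{\pi\tau}}\;e^{-u^2\tau}\,e^{-v/4\tau}\;.
\eq
The divided difference of $e^{-u^2\tau}$ has the sign $(-1)^{h-1}$ for all $\tau$, and $\psi_s(0)=1$. Hence $\psi_s$ is a positive superposition of the functions $e^{-v/4\tau}$, and the claim follows. In $D=4$ the divided difference is simply
\be
\psi_s\propto\int_{2s-1}^{2s+1}{du\over u^2}\,(1+ux)e^{-ux}\;. \label{blocks}
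\eq

For fermions we use the usual bounds on alternating series. If $\Phi$ is one of our completely monotone functions and $V=\sum_k(-1)^{k+1}k^{-D}\Phi(k^2v)$, then
\be
V\ge(1-2^{-D})\Phi\;,\qquad 0\le-V'\le-\Phi'\;,\qquad
V''\ge\Phi''(v)-2^{4-D}\Phi''(4v)\ge0\;. \label{alt}
\eq

For scalars, $0\le-\phi_0'\le n\phi_0/6$. The upper bound holds because $\cosh x$ increases. The lower one follows from $3(\coth x-1/x)\ge\tanh x$, which is the inequality $y(2+\cosh y)\ge3\sinh y$ at $y=2x$, evident from the Taylor series. Since $W_0\ge\phi_0$ and $\phi_0$ decreases, a scalar in $D\ge5$ has $0\le p\le n\zeta(D-2)/6<n/4$. By Eq. (\ref{alt}) a spinor has $p\le n/[6(1-2^{-D})]<n/4$. The value of $p$ for a mixture is a weighted average, so the estimate for odd $D$ is proved.

Next let $D\ge6$ be even. For every $s\ge{1\over2}$ we have $W_sW_s''\ge\theta_1W_s'^2$ with $\theta_1=1-17\cdot2^{-D}$. This follows from Cauchy-Schwarz for bosons and from Eq. (\ref{alt}) for fermions. The quadratic $(\theta_1-\theta)p^2-3(p-\kappa_0)$ is positive for all $p$, because
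\be
4(\theta_1-\theta)\kappa_0={D(3D-4)-17\cdot2^{-D}D^2(D-1)\over\pi^2}>3\;.
\eq
Indeed this expression exceeds $3.6$ at $D=6$ and increases with $D$. For the scalar, the product formula for $\cosh x$ gives $\phi_0''/\phi_0\ge(\ln\cosh x)''\ge-1/6$, and so $W_0''/W_0\ge-\zeta(D-4)/6>-1/3$. Using $0\le p<n/4$, the right side of Eq. (\ref{key}) is less than $n^2/16-nD^2/20<-1/3$. This proves Eq. (\ref{key}) for $D\ge6$.

It remains to treat $D=4$, where $\theta=1/3$, $\kappa_0>6/5$ and $x<\pi/3<1.05$. There are four cases.

{\it Bosons with $s\ge1$.} By Eqs. (\ref{ws}) and (\ref{blocks}), $W_s$ is a positive superposition of the functions
\be
\Phi=\chi(k^2v)\,(1+z)e^{-z}\;,\qquad z=Ux\;,\qquad U=ku\ge k\ge1\;.
\eq
Write $P=-\Phi'/\Phi=a+b$, where $a$ comes from $\chi(k^2v)$ and $b$ from the remaining factor. Then
\be
0\le a\le{k^2\over2}\;,\qquad b={U^2\over2(1+z)}\;,\qquad
{\Phi''\over\Phi}\ge P^2-b'=P^2+{b^2\over z}\;. \label{ab}
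\eq
In particular $b\le P\le(2+z)b$. Using $1/(2+z)\ge1/2-z/4$ we obtain
\be
{\Phi''\over\Phi}-{P^2\over3}\ge Pb\left[{2\over3}+{1\over z(2+z)}\right]
={P\over x}\,{U\over2(1+z)}\left[{2z\over3}+{1\over2+z}\right]\ge{5P\over24x}>{P\over6x}\;,
\eq
which implies Eq. (\ref{key}).

{\it Fermions with $s\ge3/2$.} Now $W_s$ is a positive superposition of the alternating sums $V$ built from $\Phi=\chi(1+z)e^{-z}$, with $z=ux$ and $u\ge2$. We have
\be
x\Phi''=e^{-z}\left[{u^3\over4}\chi+u^2x|\chi'|+x(1+z)\chi''\right]\;.
\eq
The functions $\chi,|\chi'|,\chi''$ decrease, with $|\chi'|\le\chi/2$ and $\chi''\le({1\over4}+{1\over30})\chi<\chi/3$. Hence for all $x>0$ the $x$-derivative of $x\Phi''$ is at most
\be
\chi e^{-z}\left(-{u^4\over4}+{u^2\over2}+{5\over12}\right)<0\;.
\eq
It follows that $\Phi''(4v)\le\Phi''(v)/2$, and Eq. (\ref{alt}) gives $V''\ge\Phi''/2$. By Eqs. (\ref{alt}) and (\ref{ab}) with $k=1$, it suffices to show
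\be
{1\over2}\left(P^2+{b^2\over z}\right)-{16\over45}P^2>{P\over6x}\;. \label{ferm}
\eq
Since $z\le1.05u$, we have $1+z\le u^2$. Thus $b\ge1/2\ge a$ and $b\le P\le2b$. The left side of Eq. (\ref{ferm}) is then at least
\be
Pb\left({13\over90}+{1\over4z}\right)={P\over6x}\,{3u\,(13z/90+1/4)\over1+z}\;.
\eq
The last fraction exceeds one, because its numerator minus its denominator is at least $3u/4-1-2z/15\ge0.61u-1>0$.

{\it Weyl fermions.} Eq. (\ref{alt}) with $\Phi=\chi$ gives $W''\ge0$ and $0\le p\le8/15$. The right side of Eq. (\ref{key}) is at most $64/675-1/3\pi$, which is negative.

{\it Scalars.} The energy ${\cal E}(\delta)=\sum_jj^3/(e^{2\pi j\delta}-1)$ obeys the inversion formula \cite{cardy}
\be
1+240\,{\cal E}(\delta)=\delta^{-4}\left[1+240f(\delta)\right]\;,\qquad f(\delta)\equiv{\cal E}(1/\delta)\;.
\eq
We integrate $d\ln Z/d\delta=-2\pi{\cal E}$. The constant of integration is $\zeta'(-2)=-\zeta(3)/4\pi^2$, the residue at the origin in the Mellin representation of $\ln Z$ (see also \cite{myers}). The result is
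\be
\hat W\equiv{W_0\over\zeta(4)}=1-c\,\delta^3+3\delta^4+r\;,\qquad
r=-720\,\delta^3J\;,\qquad J=\int_0^\delta{f(\sigma)\over\sigma^4}\,d\sigma\;,
\eq
with $c=90\zeta(3)/\pi^3<3.5$. Let $y=\delta^2$ and let subscripts denote derivatives. Then
\be
r_y=-360\left(3\delta J+{f\over\delta^2}\right)\;,\qquad
\delta\,r_{yy}=-180\left(3J+{f\over\delta^3}+{f_\delta\over\delta^2}\right)\;.
\eq
For $\delta\le1/3$ we have $f\le2e^{-2\pi/\delta}$, $f_\delta\le4\pi\delta^{-2}e^{-2\pi/\delta}$ and $\delta^{-4}e^{-2\pi/\delta}\le81e^{-6\pi}<6\times10^{-7}$. So $|r|$, $|r_y|$ and $\delta|r_{yy}|$ are all below $0.002$, and
\be
\hat W>0.868\;,\qquad|\hat W_y|<1.752\;,\qquad\delta\,\hat W_{yy}>-2.627\;.
\eq
With $v=\pi^2y$ this gives $|p|<0.21$ and $xW''/W>-0.1$. On the other hand, $x$ times the right side of Eq. (\ref{key}) is less than $0.35(0.21)^2+(0.21-1.2)/6<-0.14$. This completes the proof.

\section{Gauge group and Cardy's formula}

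We return to $D=4$, where the bound holds at some temperature if and only if $\gamma>0$. By Eq. (\ref{Gamma}), a real scalar contributes $-1$ to $\gamma$. A pair of helicities $\pm s$ contributes $5s^2-2$ for bosons and $5s^2/2-7/4$ for fermions. For $s={1\over2},1,{3\over2},2$ these numbers are $-9/8$, $3$, $31/8$, $18$, in agreement with \cite{kutasov,lin}. An ${\cal N}=1$ vector multiplet gives $15/8$ and a chiral multiplet gives $-25/8$. The complete supergravity multiplets give
\be
\gamma_{\rm sugra}={175\over8}\;,\quad{115\over4}\;,\quad45\;,\quad0
\qquad{\rm for}\quad{\cal N}=1,\;2,\;4,\;8\;.
\eq
The last value is $18+8\cdot{31\over8}+28\cdot3-56\cdot{9\over8}-70$. Thus the ${\cal N}=8$ multiplet matches the black hole ratio $A/(-B)=5/2$ exactly, and yet it violates the bound at every finite temperature.

Consider now an ${\cal N}=1$ gauge theory with semisimple group $G=\prod G_i$ and $n_C$ chiral multiplets. Let $I_i$ be the Dynkin index with respect to $G_i$. We assume
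\be
\sum_{\rm matter}{I_i\over I_i({\rm adj})}=3(1-\epsilon_i)\;,\qquad0\le\epsilon_i\le\epsilon\;. \label{beta}
\eq
The one-loop beta functions vanish for $\epsilon=0$, and small $\epsilon$ covers the Banks-Zaks fixed points. We will show that this forces $n_C$ to be large.

For a nontrivial irreducible representation of dimension $d$ of a simple group $H$, let $t$ and $\rho$ be its index and its quadratic Casimir in units of those of the adjoint. Then $\rho=t\dim H/d$. An irreducible matter multiplet is a tensor product of $k$ such representations, and Eq. (\ref{beta}) requires
\be
t_i\prod_{j\ne i}d_j\le3\;,\qquad i=1,\ldots,k\;. \label{index}
\eq
We claim that its total Casimir $\rho_{\rm tot}=\sum_i\rho_i$ is at most $2$.

We need the representations with $d<{3\over2}\dim H$, which can be read from the standard tables \cite{slansky,lubeck}. The following have $\rho\le1$: the defining and adjoint representations of all groups, $\Lambda^2$ of $SU(N)$, the traceless $\Lambda^2$ of $Sp(2N)$, $\Lambda^3$ of $SU(6)$ and $SU(7)$, the ${\bf14}'$ of $Sp(6)$, and the spinors of $SO(N)$ with $N\le14$. Up to automorphisms, the others are
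\[
\begin{array}{l|c|c}
\mbox{representation}&\rho&t\\ \hline
{\rm Sym}^2\mbox{ of }SU(N),\ N\ge3&(N+2)(N-1)/N^2&(N+2)/2N\\
{\rm Sym}^3\mbox{ of }SU(N),\ 2\le N\le5&3(N-1)(N+3)/2N^2&(N+2)(N+3)/4N\\
\Lambda^3\mbox{ of }SU(N),\ 8\le N\le11&3(N-3)(N+1)/2N^2&(N-2)(N-3)/4N\\
\Lambda^4\mbox{ of }SU(8)&9/8&5/4\\
(1,1,0)\mbox{ of }SU(4)&39/32&13/8\\
\mbox{traceless }{\rm Sym}^2\mbox{ of }SO(N),\ N\ge5&N/(N-2)&(N+2)/(N-2)\\
\mbox{spinors of }SO(15),\ SO(16)&105/104,\ 15/14&16/13,\ 8/7\\
{\bf42},\ {\bf48}\mbox{ of }Sp(8)&6/5,\ 21/20&7/5
\end{array}
\]
Every entry has $\rho\le2$, $t>1/2$ and $d\ge4$, and those with $t\le3/2$ have $\rho\le4/3$. We also note that the representations with $d\le6$ and $t\le3/4$ are the defining ones of $SU(2),\ldots,SU(6)$, $Sp(4)$, $Sp(6)$, $SO(5)$ and $SO(6)$. They have $\rho\le2/3$, and $\rho\le4/9$ if $d\le3$.

For $k=1$, either the representation is listed above, or $d\ge{3\over2}\dim H$ and $\rho\le2t/3\le2$.

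For $k=2$, Eq. (\ref{index}) gives $t_i\le3/2$. We may suppose $\rho_1>1$. Then $d_1<{3\over2}\dim G_1$, so the first factor is in the table and $\rho_1\le4/3$. Moreover $d_2\le3/t_1<6$ and $t_2\le3/d_1\le3/4$, so $\rho_2\le2/3$.

For $k\ge3$, all $t_i\le3/4$. Order the factors so that $d_1\ge\cdots\ge d_k$. The index is at least $1/2$ and the dual Coxeter number is at most $d_k$, so $t_k\ge1/(2d_k)$. Eq. (\ref{index}) then gives $d_1\cdots d_{k-2}\le6$. Hence either $k=3$ with all $d_i\le6$, or $k=4$ with all $d_i\le3$. In both cases $\rho_{\rm tot}\le2$, and the claim is proved.

Now multiply Eq. (\ref{beta}) by $\dim G_i$ and sum over $i$. With $d$ denoting the full dimension of a matter multiplet, we get
\be
2n_C\ge\sum_{\rm matter}d\,\rho_{\rm tot}=3\sum_i(1-\epsilon_i)\dim G_i\;, \label{count}
\eq
and therefore
\be
\gamma_{\rm gauge}={15\over8}\dim G-{25\over8}n_C\le-{15\over16}(3-5\epsilon)\dim G\;. \label{gauge}
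\eq
At $\epsilon=0$ this is attained by $SU(2)\times SU(2)$ with one $({\bf3},{\bf3})$. Combining Eq. (\ref{gauge}) with our main result, we conclude:

\medskip
{\it The free limit of any supersymmetric gauge theory obeying Eq. (\ref{beta}) with $\epsilon<3/5$ violates the entropy bound at every temperature. If a further free sector contributing $\gamma_X$ is added, the bound can hold at some temperature only if}
\be
\dim G<{16\,\gamma_X\over15(3-5\epsilon)}\;. \label{dim}
\eq
\medskip

For $\epsilon=0$ and a supergravity multiplet with the same supersymmetry we can list all solutions.

With ${\cal N}=1$, the condition is $5n_C<35+3\dim G$, and Eq. (\ref{dim}) gives $\dim G\le7$. For $G=SU(2)$ we need $n_C\le8$ and total index $6$, which leaves ${\bf4}+{\bf2}+{\bf2}$. For $G=SU(2)\times SU(2)$ we need $n_C\le10$, so Eq. (\ref{count}) gives $\sum d(2-\rho_{\rm tot})\le2$. Up to exchange of the factors, Eq. (\ref{index}) allows
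\[
({\bf1},{\bf1}),\ ({\bf2},{\bf1}),\ ({\bf3},{\bf1}),\ ({\bf4},{\bf1}),\ ({\bf2},{\bf2}),\ ({\bf3},{\bf2}),\ ({\bf3},{\bf3})\;,
\]
which contribute $2,{13\over4},3,{1\over2},5,{15\over4},0$ to this sum. The $({\bf4},{\bf1})$ has index $5$ and cannot be completed to $6$ by the surviving representations. The only solutions are one $({\bf3},{\bf3})$ with at most one singlet. The $SU(2)$ solution admits no cubic superpotential. The $({\bf3},{\bf3})$ admits its determinant, and since it has a single anomalous dimension, the argument of \cite{leigh} gives interacting fixed points at arbitrarily weak coupling.

With ${\cal N}=2$ and $n_H$ hypermultiplets, the condition is $\dim G+5n_H<23$, so $n_H\le3$. The argument of Eq. (\ref{count}), applied to the $2n_H$ chiral multiplets of total index $2I_i({\rm adj})$, gives $n_H\ge{1\over2}\dim G$. For $SU(2)\times SU(2)$ equality would require a $({\bf3},{\bf3})$, which does not fit in six chiral multiplets. So $G=SU(2)$ with one adjoint hypermultiplet is the only solution.

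With ${\cal N}=4$, where we may allow abelian factors, $\gamma=45-{15\over2}\dim G$. The bound holds above a threshold if and only if
\be
\dim G\le5\;.
\eq
Thus $U(N)$ requires $N\le2$. The group $SO(4)$ is marginal and is excluded at all temperatures. The condition $N\le67/15$ of \cite{lin} corresponds to keeping only the graviton and four gravitinos, for which $\gamma_X=67/2$. The number $N$ there counts vector multiplets, so it should be read as the dimension of the gauge group rather than its rank.

Supersymmetry cannot simply be dropped from these statements. The group $SU(2)\times SU(2)$ with Weyl fermions in $({\bf5},{\bf1})+({\bf1},{\bf5})+({\bf2},{\bf2})$ and no scalars has vanishing one-loop beta functions, but $\gamma=9/4>0$.

\section{Conclusion}

For free conformal fields in $D\ge4$, the leading Casimir effect decides whether Verlinde's bound holds at any temperature. When it does, it holds on a single half-line above the Hawking-Page temperature, and marginal theories always fail. The reason is the convexity property in Eq. (\ref{key}), which is preserved when species are combined. In four dimensions the violation found in \cite{kutasov} extends to the free limit of every weakly coupled superconformal gauge theory with semisimple group. The rescue by gravitons proposed in \cite{lin} works, for vanishing one-loop beta functions and ${\cal N}=1,2,4$ supergravity, only when that group is $SU(2)$ or $SU(2)\times SU(2)$. We have not treated interactions, the singlet projection or a nonzero vacuum energy, each of which may change the behavior at $RT\sim1$.

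\end{document}
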